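\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rate}{rate}
\DeclareMathOperator{\cofib}{cofiber}

\title{How many measures can a hyperplane arrangement bisect?}
\author{Claude}
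\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $2^a\le n<2^{a+1}$ and let $D$ be large. We show that the number of measures in $\R^n$ that can always be bisected by an arrangement of $D$ hyperplanes falls short of the conjectured value $nD$ by $(n-2^a)D$, up to an absolute constant factor.
\end{abstract}

\maketitle

\section{Introduction}

Let $A_1,\dots,A_D$ be nonzero affine functions on $\R^n$. Their zero sets form an arrangement of at most $D$ hyperplanes, and the sign of $P=A_1\cdots A_D$ colors its complement like a chessboard. The arrangement \emph{bisects} a finite Borel measure if neither $\{P>0\}$ nor $\{P<0\}$ carries more than half of it. Write $m(n,D)$ for the largest $m$ such that any $m$ measures in $\R^n$ are bisected by a common arrangement of this kind.

\begin{theorem}\label{main}
Let $2^a\le n<2^{a+1}$. For all sufficiently large $D$,
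\[
\frac1{100}\,(n-2^a)D\;\le\; nD-m(n,D)\;\le\;(n-2^a)D .
\]
\end{theorem}

Point masses in general position give $m(n,D)\le nD$, and Langerman's conjecture, recorded by Barba, Pilz and Schnider \cite{bps}, predicts equality. For $n=1$ this is the Hobby--Rice theorem \cite{hr}. Hubard and Karasev \cite{hk} proved it for all other powers of two and obtained $m(n,D)\ge 2^aD$ by projection. The right-hand inequality above is therefore theirs. Blagojevi\'c, Dimitrijevi\'c Blagojevi\'c, Karasev and Kliem \cite{bdkk} improved that bound to $2^aD+n-2^a$ for odd $D$. In the other direction, Hubard and Sober\'on \cite{hs} disproved the conjecture by showing that $m(3,2)<6$.

These results leave open whether counting degrees of freedom is at least correct to first order. Our contribution is the left-hand inequality, which says that a fixed fraction of what is lost by projecting cannot be recovered. In particular, $m(n,D)/D\to n$ only when $n$ is a power of two. In the dimensions $n=3,7,15,\dots$ the conjecture fails by a constant factor: $m(n,D)\le\frac{299}{300}nD$ for large $D$.

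The proof constructs odd maps from spaces of colorings to spheres of small dimension, and then encodes them in measures. The encoding is modeled on the superposition theorems of Kolmogorov and Ostrand \cite{kol,ost}. To obtain the maps we show that an Euler class vanishes in complex cobordism, and we pass to stable cohomotopy with the nilpotence theorem \cite{dhs}. Related tools appear in work on projective spaces: Astey and Davis \cite{astey,davis} used such Euler classes to rule out equivariant maps, and Stolz \cite{stolz} used the Adams filtration to produce them. Section~\ref{many} adapts the valuative criterion for integral dependence, in the spirit of descent up to nilpotence \cite{bs,mathew}.

\section{Parametrization of colorings}

From now on $r=2^a<n<2r$. Put
\begin{equation}\label{constants}
h=\lfloor n/2\rfloor,\qquad k_0=\max\Bigl\{r,\ \frac n2+\frac{3r}8\Bigr\},\qquad\text{so that}\qquad n-k_0\ge\frac58(n-r).
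\end{equation}

After normalization the nonzero affine functions form a sphere $\Sp^n$. We write $P$ both for a point of $(\Sp^n)^D$ and for the product of its entries. Two points $P,P'$ give the same coloring when $PP'\ge0$ on $\R^n$. This is a closed semialgebraic equivalence relation on a compact set, so the quotient $X_D$ is a compact semialgebraic set \cite{bru}. Exchanging the colors is a free involution of $X_D$. Let $T_D$ be its orbit space and $L$ the associated real line bundle over $T_D$. Sections of $kL=L\oplus\dots\oplus L$ are the same as odd maps $X_D\to\R^k$.

A point of $T_D$ records exactly which points of $\RP^n$ occur an odd number of times among $[A_1],\dots,[A_D]$. Hence $T_D$ is the disjoint union of the \emph{strata} $C_w$, $w=D,D-2,\dots$, where $C_w$ is the space of $w$-element subsets of $\RP^n$. Each union $C_w\cup C_{w-2}\cup\cdots$ is closed. If $\ell$ is the tautological line bundle of $\RP^n$, then the fiber of $L$ at a point of $C_w$ is the tensor product of the $w$ corresponding fibers of $\ell$.

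Thus $T_D$ has about $2n$ dimensions per stratum. Our topological result applies to every subset with at most this ratio.

\begin{theorem}\label{top}
Let $\epsilon>0$, and let $s$ be sufficiently large in terms of $n$ and $\epsilon$. Let $Y\subset T_D$, for any $D$, be a compact semialgebraic set that meets at most $s$ strata and has dimension at most $2ns$. Then $kL$ has a nowhere zero section over $Y$ for
\[
k=\Bigl\lfloor\Bigl(\frac29(8n+k_0)+\epsilon\Bigr)s\Bigr\rfloor .
\]
\end{theorem}

\section{From odd maps to measures}

A measure only gives a linear function of the coloring. To imitate a nonlinear function, we use most of the measures to force the arrangement to write a description of itself on many arcs. The remaining measures read these descriptions.

\begin{lemma}\label{realize}
Let $s\ge1$ and $D\ge12s$. Suppose that $kL$ has a nowhere zero section over every compact semialgebraic $Y\subset T_D$ that meets at most $s$ strata and has dimension at most $2ns$. Then $m(n,D)<nD-2n(s-1)+k$.
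\end{lemma}

\begin{proof}
Put $e=2n(s-1)$ and $M=nD-e$. Then $M>5e$, so we can fix $\eta>0$ with $(1-\eta)(M-2e)>3e$. All measures below vanish on hyperplanes. For such a measure $\langle P,\mu\rangle=\int\sgn P\,d\mu$ is continuous in $P$, and it is zero exactly when $P$ bisects $\mu$.

Take $M$ disjoint closed arcs of the moment curve. Parametrize each by $t\in[-1,1]$ through an affine change of the usual parameter, and let $\lambda_j$ be the measure $dt/2$ on the $j$-th arc. Let $c_j$ be the number of sign changes of $P$ inside that arc. A nonzero affine function has at most $n$ zeros on the curve, so $\sum c_j\le nD$.

Let $Z\subset(\Sp^n)^D$ be the compact semialgebraic set of arrangements that bisect every $\lambda_j$. We claim that $\dim Z\le e$. Fix the numbers $c_j\ge1$, put $c=\sum c_j$, and fix for each sign change the index of a factor that vanishes there. The positions of the sign changes satisfy one nontrivial affine equation per arc, so they have at most $c-M$ degrees of freedom. Any $n+1$ points of the curve are affinely independent, so for given positions the factors have $nD-c$ degrees of freedom. This proves the claim. Moreover, a point of $Z$ over $C_w$ has at most $nw$ sign changes, whence $w\ge M/n=D-2(s-1)$.

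The hypothesis therefore applies to the image of $Z$ in $T_D$. Extending and rescaling the section, we obtain a continuous odd map $f\colon X_D\to\R^k$ with $|f|\le1$ everywhere and $|f|=1$ near $Z$. We view $f$ as a function of $P$.

The pairs $(P,P')$ with $|f(P)-f(P')|\ge\eta$ form a compact set, and for each of them $PP'$ is negative somewhere. Hence there are closed balls $B_1,\dots,B_N$ such that, for every such pair, $PP'<0$ on one of the balls. Choose points $p_{ji}\in B_i$ for $1\le j\le M$ and $1\le i\le N$. The set of $(P,p_0,\dots,p_e)\in Z\times(\R^n)^{e+1}$ with $P(p_0)=\dots=P(p_e)=0$ has dimension at most $e+(e+1)(n-1)<(e+1)n$. So for a generic choice every $P\in Z$ vanishes at no more than $e$ of the $p_{ji}$.

For $0<\delta<1$ let $\nu_{ji}$ be the uniform probability measure on the closed ball of radius $\delta$ about $p_{ji}$, and put
\[
\mu_j=\lambda_j+\delta\sum_{i=1}^N2^{-i}\nu_{ji},\qquad j=1,\dots,M .
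\]
Any limit, as $\delta\to0$, of arrangements bisecting all $\mu_j$ lies in $Z$. We can therefore fix $\delta$ so that every $P$ bisecting all $\mu_j$ satisfies $|f(P)|=1$ and has zeros in at most $e$ of these small balls.

For $\sigma\in\{\pm1\}^N$ put $t_\sigma=-\delta\sum2^{-i}\sigma_i$. These are distinct nonzero points of $(-1,1)$. Whenever some arrangement has the signs $\sigma$ at $p_{j1},\dots,p_{jN}$, choose one and call it $P_{j\sigma}$, in such a way that $P_{j,-\sigma}=-P_{j\sigma}$. Take smooth odd functions $\psi_j\colon[-1,1]\to\R^k$ with
\[
|\psi_j|\le1,\qquad\psi_j(\pm1)=0,\qquad\psi_j(t_\sigma)=f(P_{j\sigma}).
\]
Let $\kappa_1,\dots,\kappa_k$ be the coordinates of the vector measure $\kappa=\sum_j\psi_j'\lambda_j$. For large $\Lambda$ the measures $\mu_{M+l}=\kappa_l+\Lambda(\mu_1+\dots+\mu_M)$ are nonnegative.

Suppose that $P$ bisects $\mu_1,\dots,\mu_{M+k}$. Then $\langle P,\kappa\rangle=0$. Since $\delta<1$, every $c_j$ is positive, and $\sum(c_j-1)\le e$. Call $j$ \emph{good} if $c_j=1$ and $P$ has no zero in the support of any $\nu_{ji}$. At most $2e$ indices are bad, and the sum of $c_j$ over the bad indices is at most $3e$.

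The vector $\langle P,\psi_j'\lambda_j\rangle$ is an alternating sum of the values of $\psi_j$ at the sign changes, so its norm is at most $c_j$. Now let $j$ be good. Let $\sigma$ be the signs of $P$ at the points $p_{ji}$, and suppose that $P$ has sign $\chi$ before its sign change at $t$. Then $\langle P,\lambda_j\rangle=\chi t$, so bisecting $\mu_j$ means that $\chi t=t_\sigma$. Consequently
\[
\langle P,\psi_j'\lambda_j\rangle=\chi\psi_j(t)=\psi_j(t_\sigma)=f(P_{j\sigma}),
\]
which is within $\eta$ of $f(P)$ by the choice of the $B_i$. The scalar product of $\langle P,\kappa\rangle$ with the unit vector $f(P)$ is thus at least $(1-\eta)(M-2e)-3e>0$, a contradiction.
\end{proof}

\section{The Euler class on one stratum}

Spectra are localized at $2$ unless we say otherwise. We use the Brown--Peterson spectrum $BP$ and Quillen's ring map $BP\to MU$ \cite{rav}, which can be taken to be a map of $E_2$-rings \cite{cm}. Chern classes are formed in $BP$ and carried to $MU$ by this map. Let $I=(2,v_1,v_2,\dots)\subset BP_*$, and write the $2$-series as
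\[
[2](y)=\sum_{j\ge1}a_jy^j,\qquad a_1=2,\quad a_j\in BP_{2j-2}.
\]
With Araki's generators, $[2](y)$ is the formal sum of the terms $v_iy^{2^i}$, where $v_0=2$. So it is congruent to their ordinary sum modulo $I^2$. It follows that
\begin{equation}\label{series}
I=(a_1,a_2,a_4,a_8,\dots),\qquad a_j\in I^2\ \text{ if $j$ is not a power of two}.
\end{equation}

Put $x=c_1(L\otimes\C)$ and $y=c_1(\ell\otimes\C)$. Then $[2](x)=0$ and $[2](y)=0$. For dimension reasons $y^{h+1}=0$, and in particular $y^r=0$. Each stratum $C$ has the homotopy type of a finite complex, so its classes of positive degree in $BP$-cohomology are nilpotent. The configurations with one marked point form a finite covering of $C$. We pull $y$ back to this covering through the marked point, and we write $\tr$ for the transfer to $C$.

\begin{lemma}\label{trace}
On every stratum $C$, and for every $i\ge0$, the class $x^{2^i}-\tr(y^{2^i})$ is a finite sum $\sum a_j\alpha_j$ with $\alpha_j\in BP^*(C)$ nilpotent.
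\end{lemma}

\begin{proof}
It suffices to show that the class lies in $I\cdot BP^*(C)$, because by homogeneity the $\alpha_j$ can then be chosen of positive degree.

In ordinary integral cohomology, both $x$ and $\tr y$ are the Bockstein of $w_1(L)=\tr w_1(\ell)$. On a finite complex, a class in $BP^2$ with zero image in $H^2(-;\Z_{(2)})$ lies in $(v_1,v_2,\dots)BP^*$. This is a consequence of Wilson's splitting theorem \cite{wilson}; see \cite[Section~2]{totaro}. It proves the case $i=0$.

For the inductive step, the double coset formula gives
\[
\tr(y^j)^2=\tr(y^{2j})+\tr'(y_1^jy_2^j),
\]
where $\tr'$ is the transfer from the configurations with an ordered pair of distinct marked points. That space doubly covers the space of configurations with an unordered marked pair, and $y_1y_2$ is pulled back from the latter, being the second Chern class of $(\ell_1\oplus\ell_2)\otimes\C$. The transfer of $1$ along a double covering is $\sum_i a_ic^{i-1}$, where $c$ is the Chern class of the associated complex line bundle \cite{quillen}. By the projection formula, $\tr'(y_1^jy_2^j)\in I\cdot BP^*(C)$. Squaring the congruence for $i$ therefore gives the congruence for $i+1$.
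\end{proof}

\section{The Euler class on many strata}\label{many}

Lemma~\ref{trace} says that $x^r$ vanishes on a stratum up to multiples of the $a_j$. When the $a_j$ are small compared with $x^r$, this is all we need. When they are large, we use the relation $[2](y)=0$ instead. Valuation rings make this case distinction precise.

Let $MU_{\ge2t}$ be the connective cover of $MU$ with homotopy groups in degrees at least $2t$. For $t\le0$ it is $MU$ itself. The Whitehead tower is lax symmetric monoidal, so $\bigoplus_{t\in\Z}MU_{\ge2t}$ is an $E_\infty$-algebra over $MU$. Tensoring it over $MU$ with periodic complex cobordism gives a bigraded $E_\infty$-ring
\[
E=\bigoplus_{t,j\in\Z}\Sigma^{2j}MU_{\ge2t}.
\]
Its odd homotopy groups vanish, and $E_0=\pi_0E$ is a countable domain. We regard classes in $BP^{2j}$ and $MU^{2j}$ as classes in $E^0$ of bidegree $(0,j)$. Let $\tau\in E_0$ be the unit of $MU$ placed in bidegree $(-1,0)$. It acts by the canonical maps $MU_{\ge2t}\to MU_{\ge2t-2}$, so
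\begin{equation}\label{divisible}
\tau^{j-1}\ \text{ divides }\ a_j\ \text{ in } E_0 .
\end{equation}

Let $\cR=F(\CP^\infty_+,E)$, so that $\pi_0\cR=E_0[[q]]$ with $q$ the universal Chern class, and put $R=E_0[q]$. For semialgebraic sets $W'\subset W\subset T_D$, the bundle $L\otimes\C$ makes $F(W/W',E)$ an $\cR$-module on which $q$ acts as $x$. Here $W/W'$ is the homotopy cofiber, and $W/\emptyset=W_+$. For an $\cR$-module $\cM$ define
\[
\cM^*(W,W')=\pi_{-*}\bigl(F(W/W',E)\otimes_{\cR}\cM\bigr).
\]

Say that $(W,W')$ \emph{has $s$ layers} if there are compact semialgebraic sets $W'=W_0\subset\dots\subset W_s=W$ such that every connected component of every $W_i\setminus W_{i-1}$ lies in a stratum. Let $K_{\cM}(s)$ be the least $K$, possibly infinite, such that $q^K$ annihilates $\cM^*(W,W')$ for all $D$ and all pairs with $s$ layers. This function is monotone and subadditive, so we can define
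\[
\rate\cM=\lim_{s\to\infty}K_{\cM}(s)/s\in[0,\infty].
\]

\begin{lemma}\label{thick}
In a cofiber sequence of $\cR$-modules, the rate of each term is at most the maximum of the rates of the other two.
\end{lemma}

\begin{proof}
Suspension does not change the rate, so it suffices to treat the middle term of $\cM'\to\cM\to\cM''$. Let $K=\max\{K_{\cM'}(s),K_{\cM''}(s)\}$. A pair with $js$ layers is filtered by $j$ pairs with $s$ layers each, and $\cM$ has a filtration with two quotients. The product filtration of $F(W/W',E)\otimes_{\cR}\cM$ has $j+1$ quotients. Each is a direct sum of at most two modules whose homotopy groups are annihilated by $q^K$. Thus $K_{\cM}(js)\le(j+1)K$. Let $j\to\infty$ and then $s\to\infty$.
\end{proof}

A \emph{chart} is given by finitely many variables $\mathbf z$ of degree zero and nonzero polynomials $f_1,\dots,f_p\in R[\mathbf z]$. It determines an $\cR$-module and a commutative ring,
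\[
\cO=\cR[\mathbf z]/f_1\otimes_{\cR[\mathbf z]}\dots\otimes_{\cR[\mathbf z]}\cR[\mathbf z]/f_p,\qquad O=R[\mathbf z]/(f_1,\dots,f_p).
\]
Here $\cR[\mathbf z]$ is the monoid algebra and $\cR[\mathbf z]/f$ is the cofiber of multiplication by $f$. Since $\cR[\mathbf z]$ is even and the $f_i$ are not zero divisors, each factor has a unital multiplication over $\cR[\mathbf z]$ up to homotopy \cite[Section~V.4]{ekmm}. Hence so does $\cO$. We will need neither associativity nor commutativity of this multiplication. The $f_i$ act as zero on $\cO$, so $\cO^*(W,W')$ is a module over the commutative ring $E^0(W)\otimes_RO$.

We will use the following standard consequence of products with supports. A class that vanishes on $W_i\setminus W_{i-1}$ acts as zero on the cohomology of $(W_i,W_{i-1})$. Therefore:
\begin{enumerate}
\item[$(*)$] If $\xi\in\cO^0(T_D)$ vanishes on every stratum and $(W,W')$ has $s$ layers, then the $s$-th iterate of multiplication by $\xi$ is zero on $\cO^*(W,W')$.
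\end{enumerate}

Call a polynomial \emph{additive} if all its exponents are among $1,2,4,\dots$.

\begin{lemma}\label{charts}
Let $\cO$ be a chart. All divisibilities below are in $O$.
\begin{enumerate}
\item[(a)] If $q^r$ divides every $a_j$, then $\rate\cO\le r$.
\item[(b)] If $a_1$ divides $q^r$ and every $a_j$, then $\rate\cO=0$.
\item[(c)] Let $d$ be a power of two, and suppose that $b=a_d$ divides $q^r$ and every $a_j$. Suppose that $b=cq^d$ with $c$ divisible by $q^d$. Suppose finally that there is a polynomial $Q=Q_1+cQ_2\in O[y]$ with $Q_1$ additive and
\[
Q_1(q)=q^d,\qquad Q_2(0)=0,\qquad bq^hQ\in\bigl([2](y),\,y^{h+1}\bigr).
\]
Then $\rate\cO\le h+3d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $C$ be a stratum. Since $y^r=0$, Lemma~\ref{trace} gives $q^r=q^r\alpha$ in $E^0(C)\otimes_RO$ with $\alpha$ nilpotent. So $q^r$ vanishes on every stratum, and $(*)$ applies.

(b) In $E^0(T_D)\otimes_RO$ we have $0=[2](x)=a_1q(1+\alpha)$ with $\alpha$ nilpotent. Hence $q^{r+1}=0$ there.

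(c) For a polynomial $\sum o_jy^j\in O[y]$, define its transfer to a stratum $C$ as $\sum o_j\tr(y^j)\in E^0(C)\otimes_RO$. By Lemma~\ref{trace},
\[
\tr Q=q^d+c\alpha\qquad\text{with $\alpha$ nilpotent}.
\]
This is $q^d$ times a unit. On the other hand $bq^h\tr Q=0$. So $bq^{h+d}=0$ on $C$, and therefore
\begin{equation}\label{onstratum}
q^{h+2d}\tr Q=q^{h+3d}+bq^{h+d}\alpha=q^{h+3d}\qquad\text{on } C.
\end{equation}
We claim that there is a single class $\zeta\in\cO^0(T_D)$ with $b\zeta=0$ that restricts to $q^h\tr Q$ on every stratum.

The cofiber $\cO/b$ is a chart in whose homotopy groups all $v_i$ vanish. Its unit thus extends over each $MU/v_i$. Multiplying these extensions, we extend it over
\[
MU/(v_0,v_1,\dots)\simeq MU\otimes_{BP}H\F_2 .
\]
So the unit map from the sphere spectrum to $\cO/b$ factors through $H\F_2$. Hence $\cO/b$ is a retract of $H\F_2\wedge\cO/b$, which is a sum of suspensions of $H\F_2$.

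An ordinary mod $2$ class on $\RP^n$ is a map $\omega$ to an Eilenberg--Mac\,Lane space, which we take to be a topological $\F_2$-vector space. The sum $\sum_i\omega([A_i])$ is a continuous map on $T_D$, because repeated points cancel, and on each stratum it represents $\tr\omega$. Transfers commute with maps of spectra. By the preceding paragraph, every stable map $\omega\colon\RP^n_+\to\Sigma^{-1}\cO/b$ therefore yields a stable map $\widehat\omega\colon(T_D)_+\to\Sigma^{-1}\cO/b$ that restricts to $\tr\omega$ on each stratum.

Now consider the cofiber sequence
\[
\Sigma^{-1}\cO/b\xrightarrow{\ \partial\ }\cO\xrightarrow{\ b\ }\cO .
\]
The polynomial $q^hQ(y)$ defines a stable map $\RP^n_+\to\cO$ annihilated by $b$, so this map equals $\partial\omega$ for some $\omega$. Let $\zeta$ be the image of $\partial\widehat\omega$ under
\[
F((T_D)_+,\cO)\simeq F((T_D)_+,E)\otimes_E\cO\longrightarrow F((T_D)_+,E)\otimes_{\cR}\cO .
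\]
It has the claimed properties.

By \eqref{onstratum}, the class $\xi=q^{h+3d}-q^{2d}\zeta$ vanishes on every stratum, and $b\xi=bq^{h+3d}$. By $(*)$ and bilinearity, $bq^{(h+3d)s}$ annihilates the cohomology of every pair with $s$ layers. Since $b$ divides $q^r$, we get $K_{\cO}(s)\le(h+3d)s+r$.
\end{proof}

The point of (c) is that the factor $b$ is needed only once, and not once per layer.

\begin{lemma}\label{valuation}
Let $V$ be a valuation ring that is an $R$-algebra, and suppose that $\tau=q^8\ne0$ in $V$. Then $V$, in place of $O$, satisfies the hypothesis of Lemma~\ref{charts}(a), or of (b), or of (c) with $d\le r/8$.
\end{lemma}

\begin{proof}
Assume that (a) fails. Then $q$ lies in the maximal ideal $\fm$. By \eqref{divisible}, only finitely many $a_j$ are not divisible by $q^r$. So by \eqref{series} there is a power of two $d$ such that $b=a_d$ divides $q^r$ and every $a_j$, while $q^r$ does not divide $b$. If $d=1$ we have (b). Let $d\ge2$. As $q^{8(d-1)}$ divides $b$, we get $r>8(d-1)\ge4d$, and hence $d\le r/8$. Also $c=b/q^d$ is a nonzero multiple of $q^d$, and it divides $a_1=2$.

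Put $g(y)=\sum_{j\le h}(a_j/b)y^j$. Note that $d\le h$ and that the coefficient of $y^d$ is $1$. Write
\[
g(qU)=\gamma\,G(U),
\]
where $\gamma\in V$ and $G\in V[U]$ has a unit coefficient. Then $\gamma$ divides $q^d$. If $j$ is not a power of two, then $b$ divides $a_j/b$ by \eqref{series}, so $c$ divides the coefficient of $U^j$ in $G$. Thus $G$ is additive modulo $c$. Let $d'$ be the least exponent that has a unit coefficient in $G$. It is a power of two, and $d'\le d$ because $q^{d'}$ divides $\gamma$.

Let $N=V[U]/(G,U^{h+1})$. By Nakayama's lemma, $N$ is generated over $V$ by the $U^j$ with $j<d'$. Let $N'\subset N/cN$ be the submodule spanned by all $U^{2^i}$. Modulo $c$ we are in characteristic $2$. So the relation $G^{2^i}=0$ expresses $U^{2^id'}$ as an element of $\fm N'$ plus a combination of the $U^{2^jd'}$ with $j>i$. By descending induction, $U^{2^id'}\in\fm N'$ for all $i\ge0$. By Nakayama's lemma again, $N'$ is generated by the $U^{2^i}$ with $2^i<d'$, and $U^{d'}$ is a combination of these with coefficients in $\fm$.

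Lifting this relation to $N$ and dividing by a unit, we find $G_1,G_2,H\in V[U]$ with
\[
G_1+cG_2\equiv HG\pmod{U^{h+1}} .
\]
Here $G_1$ is additive of degree $d'$ with $G_1(1)=1$, while $\deg G_2<d'$ and $\deg H\le h$. Setting $U=0$ shows that $G_2(0)=0$. Put $Q_i(y)=q^dG_i(y/q)\in V[y]$. Then $Q_1(q)=q^d$ and
\[
bq^h(Q_1+cQ_2)\equiv\frac{q^d}{\gamma}\cdot q^hH(y/q)\cdot bg(y)\pmod{y^{h+1}} .
\]
The first two factors on the right lie in $V[y]$, and $bg(y)\equiv[2](y)$. This gives (c).
\end{proof}

\begin{lemma}\label{rate}
The chart $\cO_0=\cR/(\tau-q^8)$ has rate at most $k_0$.
\end{lemma}

\begin{proof}
Call a chart \emph{bad} if its rate exceeds $k_0$. Let $\cO$ be bad, and let $f,g\in R[\mathbf z]$ be nonzero polynomials. We make two observations.

First, if $fg=0$ in $O$, then $\cO/f$ or $\cO/g$ is bad. Indeed, $\cO^*(W,W')$ injects into $(\cO/fg)^*(W,W')$, and Lemma~\ref{thick} applies to $\cO/f\to\cO/fg\to\cO/g$.

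Second, one of the charts $\cO'=\cO[z]/(fz-g)$ and $\cO''=\cO[z^{-1}]/(f-gz^{-1})$ is bad. To see this, write them as the cofibers of $fz-g$ acting as
\[
\cO[z]\to\cO[z]\qquad\text{and}\qquad z^{-1}\cO[z^{-1}]\to\cO[z^{-1}].
\]
Both map to $\cO'[z^{-1}]$, the cofiber of $fz-g$ on $\cO[z^{\pm1}]$. The sum of the two sources maps to $\cO[z^{\pm1}]$ by an equivalence, and the sum of the two targets maps to it with fiber $\cO$. This gives a cofiber sequence
\[
\cO\to\cO'\oplus\cO''\to\cO'[z^{-1}].
\]
Inverting $z$ localizes the cohomology groups, so it cannot increase the rate. Lemma~\ref{thick} applies again.

Suppose that $\cO_0$ is bad. Applying the observations repeatedly, we build an infinite sequence of bad charts, each obtained from the previous one by adding variables and relations. Since $R$ is countable, we can arrange that every pair of nonzero polynomials that ever becomes available is treated infinitely often. Let $V$ be the direct limit of the rings $O$. We have $q\ne0$ in $V$, since a chart with $q=0$ has rate zero. By construction $V$ has no zero divisors, and of any two of its elements one divides the other. So $V$ is a valuation ring, and Lemma~\ref{valuation} applies.

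By \eqref{divisible}, $q^r$ divides $a_j$ for all $j>r$ in every chart of the sequence. Each hypothesis of Lemma~\ref{charts}, once the degrees of the polynomials in it are fixed, therefore amounts to the solvability of finitely many polynomial equations over $R$. As it holds in $V$, it holds in some chart of the sequence. That chart has rate at most $\max\{r,h+3r/8\}\le k_0$, a contradiction.
\end{proof}

\section{From Euler classes to sections}

We first remove the relation $\tau=q^8$, at a price proportional to the dimension.

\begin{lemma}\label{return}
Let $s_0,u,N$ be positive integers with $K_{\cO_0}(s_0)\le8u$. Let $W\subset T_D$ have a finite filtration $\emptyset=W_0\subset W_1\subset\dots\subset W$ such that, for each $i$, the pair $(W_{i+1},W_i)$ has $s_0$ layers and $\dim(W\setminus W_i)\le18N-2ui$. Then $x^{8(N+u)}=0$ in $MU^*(W)$.
\end{lemma}

\begin{proof}
For a compact semialgebraic pair $(W,W')$ put $F_{t,j}=F(W/W',\Sigma^{2j}MU_{\ge2t})$. The cofiber of $\tau-q^8$ on $F(W/W',E)$ is the direct sum over $K\in\Z$ of the spectra
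\[
\Gamma_K(W,W')=\cofib\Bigl(\bigoplus_tF_{t,K+8t-8}\xrightarrow{\ \tau-q^8\ }\bigoplus_tF_{t,K+8t}\Bigr),
\]
and $q$ maps $\Gamma_K$ to $\Gamma_{K+1}$. For $p\in\Z$, define $\Gamma_{K,p}$ by restricting both sums to $t\le p$.

The homotopy groups of $F_{t,j}$ vanish in degrees below $2t+2j-\dim(W\setminus W')$. Hence, if
\begin{equation}\label{range}
\dim(W\setminus W')\le2(K+9p),
\end{equation}
the cofiber of $\Gamma_{K,p}\to\Gamma_K$ has no homotopy in degrees at most $1$, and $\pi_0\Gamma_{K,p}=\pi_0\Gamma_K$. The empty set has dimension $-\infty$ here.

Next map every $MU_{\ge2t}$ to $MU$. Then $\tau$ becomes the identity, and $\Gamma_{K,p}$ maps to the mapping telescope of the maps $x^8$ between the spectra $F(W/W',\Sigma^{2(K+8t)}MU)$, $t\le p$. This telescope is equivalent to its last term. Under \eqref{range} we thus obtain a homomorphism
\[
\rho_{K,p}\colon\pi_0\Gamma_K(W,W')\to MU^{2(K+8p)}(W,W')\to MU^{2(K+8p)}(W).
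\]
By construction these maps are natural in $W'$, and wherever both sides are defined,
\[
\rho_{K,p+1}(\omega)=x^8\rho_{K,p}(\omega),\qquad\rho_{K+1,p}(q\omega)=x\rho_{K,p}(\omega),\qquad\rho_{0,N}(1)=x^{8N}.
\]

Put $\omega_0=1\in\pi_0\Gamma_0(W,\emptyset)$. Given $\omega_i\in\pi_0\Gamma_{8ui}(W,W_i)$, the class $q^{8u}\omega_i$ vanishes on $(W_{i+1},W_i)$. So it lifts to some $\omega_{i+1}\in\pi_0\Gamma_{8u(i+1)}(W,W_{i+1})$. The dimension hypothesis is exactly \eqref{range} for the class $\xi_i=\rho_{8ui,\,N-ui}(\omega_i)$. We get
\[
x^{8u}\xi_i=\rho_{8u(i+1),\,N-ui}(q^{8u}\omega_i)=\rho_{8u(i+1),\,N-ui}(\omega_{i+1})=x^{8u}\xi_{i+1}.
\]
Since $\xi_0=x^{8N}$, and $\xi_i=0$ once $W_i=W$, the lemma follows.
\end{proof}

To pass from cobordism to sections we need two known results.

The first is the nilpotence theorem \cite{dhs}, in a form due to Hopkins and Smith (see \cite{mathew} and \cite[Appendix~B]{bhs}). There is a nondecreasing function $\beta(d)=o(d)$ such that, for every connective $2$-local spectrum $G$ and every $i\le d$, each element of $\pi_iG$ of Adams--Novikov filtration at least $\beta(d)$ is zero.

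The second concerns a real vector bundle of rank $k$ over a finite complex of dimension less than $2(k-1)$. Such a bundle has a nowhere zero section if its Euler class in unlocalized stable cohomotopy vanishes \cite[Part~II, Section~4]{cj}.

\begin{lemma}\label{section}
Let $\emptyset=Y_0\subset\dots\subset Y_J=Y$ be subcomplexes of a finite complex $Y\subset T_D$. Suppose that $x^K=0$ in $MU^*(Y_l\setminus Y_{l-1})$ for every $l$. If $k\ge2K(J+\beta(\dim Y))$ and $2(k-1)>\dim Y$, then $kL$ has a nowhere zero section over $Y$.
\end{lemma}

\begin{proof}
Let $S$ be the sphere spectrum. The Euler class of $kL$ lies in $\pi_0F(Y^{-kL},S)$, where $Y^{-kL}$ is the Thom spectrum. Before localization it is $2$-primary torsion, because it vanishes on the double covering, and pulling back to a double covering is injective once $2$ is inverted. So we may continue to work $2$-locally.

Let $\mathcal I$ be the fiber of $S\to MU$, and let $t=\beta(\dim Y)$. The cofiber $S_t$ of $\mathcal I^{\wedge t}\to S$ has a filtration with the $t$ quotients $MU\wedge\mathcal I^{\wedge i}$, $0\le i<t$. Together with the filtration of $Y$, this filters $F(Y^{-jL},S_t)$ with at most $J+t$ quotients, compatibly for all $j$. Each quotient is a direct sum of spectra
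\[
F\bigl(Y_l^{-jL}/Y_{l-1}^{-jL},\,MU\wedge\mathcal I^{\wedge i}\bigr).
\]
Under the Thom isomorphism, the Euler class of $2KL$ acts on their homotopy groups as $x^K$, that is, as zero. Hence the Euler class of $2K(J+t)L$ has zero image with coefficients in $S_t$, and so does that of $kL$.

The Euler class of $kL$ therefore has Adams--Novikov filtration at least $t$. The spectrum $F(Y^{-kL},S)$ becomes connective after $\dim Y$ suspensions, so this class is zero.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{top}]
Fix a small $\delta>0$. By Lemma~\ref{rate} there are positive integers $s_0$ and $u$ with
\[
K_{\cO_0}(s_0)\le8u\le(k_0+\delta)s_0 .
\]
Fix also an integer $N\ge u/\delta$. None of these choices depends on $s$, $D$ or $Y$.

Take a semialgebraic triangulation of $Y$ compatible with the strata. Number the strata that meet $Y$ by $0,1,\dots$ in order of increasing $w$, and let $\lambda(\sigma)$ be the number of the stratum containing the open simplex $\sigma$. The function $\lambda$ does not increase on passing to a face, and neither does
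\[
\phi(\sigma)=\dim\sigma+\frac{2u}{s_0}\,\lambda(\sigma)\le\Bigl(2n+\frac{k_0+\delta}4\Bigr)s .
\]
So the simplices with $\phi<18Nl$ form a subcomplex $Y_l$, and $Y_J=Y$ for some
\[
J\le\frac1{18N}\Bigl(2n+\frac{k_0+\delta}4\Bigr)s+1 .
\]

We claim that $x^{8(N+u)}=0$ in $MU^*(Y_l\setminus Y_{l-1})$. This set deformation retracts onto the subcomplex $W$ of the barycentric subdivision that consists of the chains $\sigma_0<\dots<\sigma_p$ with $18N(l-1)\le\phi(\sigma_i)<18Nl$ for all $i$. Call $\lambda(\sigma_p)-\lambda(\sigma_0)$ the \emph{spread} of such a chain. For each $j$ the chains of spread at most $j$ form a subcomplex. The open simplex of a chain lies in the stratum numbered $\lambda(\sigma_p)$, and a subchain of the same spread has the same largest value of $\lambda$. Hence every component of the union of the open simplices of spread exactly $j$ lies in one stratum.

Let $W_i$ consist of the chains of spread less than $is_0$. We have just shown that $(W_{i+1},W_i)$ has $s_0$ layers. For a chain outside $W_i$,
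\[
p\le\dim\sigma_p-\dim\sigma_0\le\phi(\sigma_p)-\phi(\sigma_0)-2ui\le18N-2ui .
\]
The claim now follows from Lemma~\ref{return}.

We apply Lemma~\ref{section} with $K=8(N+u)$. As $s\to\infty$,
\[
2K\bigl(J+\beta(2ns)\bigr)\le(1+\delta)\,\frac29\,(8n+k_0+\delta)\,s+o(s).
\]
For small $\delta$ and large $s$ this is at most the number $k$ in the statement, which also satisfies $2(k-1)>2ns$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The right-hand inequality and the case $n=2^a$ were discussed in the introduction. Let $n>2^a=r$ and put $s=\lfloor D/12\rfloor$. For every $\epsilon>0$ and all large $D$, Theorem~\ref{top} and Lemma~\ref{realize} give
\[
nD-m(n,D)>2n(s-1)-k\ge\Bigl(\frac29(n-k_0)-\epsilon\Bigr)s-2n .
\]
By \eqref{constants},
\[
\liminf_{D\to\infty}\frac{nD-m(n,D)}D\ge\frac1{12}\cdot\frac29\cdot\frac58\,(n-r)=\frac5{432}(n-r)>\frac1{100}(n-r).\qedhere
\]
\end{proof}

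\begin{remark}
The families of measures that cannot be bisected form a weakly open set \cite{hk}, so our examples can be replaced by measures with smooth positive densities. They are not explicit, and the proof gives no estimate of how large $D$ must be.

We have not tried to optimize the constant, and we do not determine the exact growth rate of $m(n,D)$. Both the relation $\tau=q^8$ and the encoding in Lemma~\ref{realize} lose a constant factor. The natural remaining question is whether $m(n,D)/D\to2^a$ for all $2^a\le n<2^{a+1}$, that is, whether projecting to the nearest lower power of two is asymptotically optimal.
\end{remark}

\end{document}
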